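\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,sort,comma,numbers]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Dem}{\mathrm{Dem}}
\newcommand{\MinCut}{\mathrm{MinHypCut}}
\newcommand{\MaxHSP}{\mathrm{MaxHSP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{Hypergraph Cuts Beyond the Flow-Cut Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum hypergraph cut problem asks for a cut minimizing the ratio of capacity to demand when both are carried by arbitrary sets of vertices. It is the problem that motivated the study of diversity embeddings, and the best published approximation ratio for it is essentially linear in the number $n$ of vertices. Here we give a polynomial time algorithm with ratio $\mathcal{O}(n^{1/3}\log^5 n)$. The gap between flows and cuts can be of order $\sqrt{n}$, so no bound on the distortion of diversities in $\ell_1$ could give this guarantee. A polynomial ratio appears to be unavoidable: under the hypergraph Dense versus Random conjecture the exponent cannot be reduced below $1/4$. The same method lowers the bicriteria approximation ratio for {\em small set vertex expansion} from $\tilde{\mathcal{O}}(\sqrt{n})$ to $\tilde{\mathcal{O}}(n^{1/3})$.
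\end{abstract}

\noindent{\bf Keywords:} Hypergraphs, Sparsest cut, Diversities, Approximation algorithms, Small set expansion

\section{Introduction}

Linial, London and Rabinovich \cite{Linial95} turned the design of cut algorithms into a branch of geometry. One solves a flow problem, reads a metric off its dual, embeds the metric in $\ell_1$, and loses no more than the distortion. Bryant and Tupper \cite{Bryant14} carried this programme over to hypergraphs, with {\em diversities} \cite{Bryant12} in the place of metrics, as a route to approximation bounds for a much larger class of cut problems. Our aim is to find out how well those problems can be approximated. We show that one can do polynomially better than any embedding theorem allows.

The problem is the following. Let $H=(V,E)$ be a hypergraph with a capacity $C_e>0$ for each hyperedge $e$. We are also given a list of {\em demand sets} $S\subseteq V$, each with a demand $D_S>0$. A cut $U\subseteq V$ {\em splits} a set if that set meets both $U$ and $V\setminus U$. Write $\partial U$ for the set of hyperedges split by $U$, $\Cp(U)$ for their total capacity, and $\Dem(U)$ for the total demand of the demand sets split by $U$. The {\em minimum hypergraph cut} problem, also known as hypergraph sparsest cut, is to find a cut attaining
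\[
\MinCut(V,C,D)=\min_{U:\,\Dem(U)>0}\frac{\Cp(U)}{\Dem(U)}.
\]
A vertex lying in some demand set is a {\em terminal}. Throughout, $n\geq 2$ denotes the number of terminals, so that $n\leq |V|$.

Bryant and Tupper proved that $\MinCut$ exceeds the value of a Steiner packing linear program by at most the $\ell_1$ distortion of a certain diversity. They bounded that distortion by $\mathcal{O}(|V|\log^2|V|)$, and Wu improved the bound to $|V|$ (see \cite{Bryant17}). Jozefiak and Shepherd \cite{Jozefiak23} made the approach algorithmic. If hyperedges have at most $r_C$ vertices and demand sets have at most $r_D$, their approximation ratio is
\begin{equation}\label{eq:JS}
\mathcal{O}\bigl(\min\{r_C,r_D\}\,\log |V|\,\log r_D\bigr).
\end{equation}
This is logarithmic when the capacities or the demands form a graph and the demand sets are small, but in general it is linear in $|V|$ up to logarithmic factors. Better embeddings can close only part of the gap, since the ratio between the cut and the flow can be of order $\sqrt{n}$ (Proposition~\ref{prop:gap}). Our main result is an algorithm which goes below that barrier.

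\begin{thm}\label{major1}
There is a randomized polynomial time algorithm which, given a hypergraph with capacities and demands on $n$ terminals, returns with probability at least $1/2$ a cut $U$ with
\[
\frac{\Cp(U)}{\Dem(U)}\leq \mathcal{O}(n^{1/3}\log^5 n)\cdot \MinCut(V,C,D).
\]
\end{thm}

The ratio does not depend on the sizes or the number of the hyperedges and demand sets, nor on the number of non-terminals. For graphs one has logarithmic ratios, and it is natural to hope for the same here. That hope fails. The next theorem is an easy consequence of known lower bounds for {\em red-blue set cover} \cite{Carr00,Dinur04,Chlamtac23}, which is a special case of the covering version of our problem.

\begin{thm}\label{major2}
Let $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm approximates the minimum hypergraph cut within a factor $2^{\log^{1-\varepsilon}n}$. Assuming the hypergraph Dense versus Random conjecture of \cite{Chlamtac17}, none approximates it within $n^{1/4-\varepsilon}$.
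\end{thm}

We do not determine the exact exponent. The interval from $1/4$ to $1/3$ remains open, as it does, to our knowledge, for red-blue set cover itself.

The closest earlier work is the $\tilde{\mathcal{O}}(N^{1/3})$-approximation of Chlamt\'a\v{c}, Makarychev and Vakilian \cite{Chlamtac23} for red-blue set cover with $N$ sets. We take a basic idea from it. Either the elements paid for by an optimal solution are shared by few of its sets, and we can afford to pay for each set separately, or some element is shared by many, and we can guess it. Two things prevent that algorithm from being applied to cuts. First, a vertex has no fixed list of elements to pay for, as it can be cut off in exponentially many ways. We replace these lists by dual solutions of a linear program, and obtain a general {\em selection theorem} which loses the cube root of the number of conditions involved. Second, splitting a demand set means separating some {\em pair} of its vertices. There are about $n^2$ pairs, so a direct application would lose $n^{2/3}$. We decompose the demands, rather than the capacities, into expanders, and show that one condition per terminal is then enough.

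The selection theorem has other uses. It gives an $\tilde{\mathcal{O}}(n^{1/3})$ bicriteria approximation for the small set expansion of directed hypergraphs, and hence for small set vertex expansion in graphs. For the latter problem Louis and Makarychev \cite{Louis16} obtained the ratio $\tilde{\mathcal{O}}(n/k)$ for sets of size $k$, and Chlamt\'a\v{c}, Dinitz and Makarychev \cite{Chlamtac17} obtained $\tilde{\mathcal{O}}(\sqrt{n})$ for all $k$. \\

The paper is organized as follows. Section 2 recalls the flow problem, gives an example with a large flow-cut gap, and records a standard rounding lemma. In Section 3 we prove the selection theorem. In Section 4 we decompose the demands and reduce the cut problem to selection. Section 5 contains the proofs of Theorems~\ref{major1} and~\ref{major2}, followed by the application to small sets.

\section{Flows and lengths}

We write $h_n=1+\frac12+\cdots+\frac1n$. For a vector $x$ and a set $A$ of its indices, $x(A)$ is the sum of the entries indexed by $A$, and $\one_A$ is the indicator vector of $A$. Inequalities between vectors are entrywise.

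\subsection{The limit of flow bounds}

A {\em generalized flow} of value $f$ sends $fD_S$ units for each demand set $S$. It does so by giving non-negative weights, with sum $fD_S$, to connected sub-hypergraphs which include $S$. The total weight of the sub-hypergraphs using a hyperedge $e$ may not exceed $C_e$. The largest possible value is denoted $\MaxHSP(V,C,D)$, and is at most $\MinCut(V,C,D)$.

The following example shows what can be expected of this lower bound. It is a version of the known obstruction to approximating subadditive functions by submodular ones \cite{Badanidiyuru12}, and is included only for comparison with Theorem~\ref{major1}.

\begin{prop}\label{prop:gap}
For every prime $q$ there is an instance with $q^2+1$ vertices for which
\[
\MinCut(V,C,D)\geq \frac{q}{2}\,\MaxHSP(V,C,D).
\]
\end{prop}
\begin{proof}
Let $V=\mathbb{F}_q^2\cup\{o\}$. Each of the $q^2$ non-vertical lines, together with $o$, is a hyperedge of capacity $1$. Each of the $q$ vertical lines, together with $o$, is a demand set of demand $1$. It takes at least $q$ hyperedges to cover a demand set, so a flow of value $f$ uses at least $fq^2$ units of capacity. Hence $f\leq 1$.

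Now consider a cut $U$, where we may assume $o\notin U$. If $U$ meets $j$ vertical lines then $\Dem(U)=j$. Choose one point of $U$ on each of them. Every point lies on $q$ non-vertical lines, and two points lie on only one, so $\Cp(U)\geq jq-\binom{j}{2}\geq jq/2$.
\end{proof}

By \cite[Theorem 1]{Bryant14}, this hypergraph supports a diversity whose embeddings in $\ell_1$ all have distortion at least $q/2$.

\subsection{Rounding lengths}

A {\em length vector} is an element $z$ of $\R_{\geq 0}^E$. Its cost is $C\cdot z$. Let $d_z(v,u)$ be the minimum of $1$ and the length of a shortest path from $v$ to $u$, where traversing a hyperedge $e$ takes length $z_e$. Equivalently, $d_z(v,\cdot)$ is the entrywise largest solution $p$ of the linear system
\begin{equation}\label{eq:potential}
p\in[0,1]^V,\qquad p_v=0,\qquad p_b\leq p_a+z_e\quad\mbox{for all $e\in E$ and $a,b\in e$}.
\end{equation}
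If $z=\one_{\partial U}$ then $d_z(v,u)=1$ whenever $v$ and $u$ lie on opposite sides of $U$.

We turn lengths into cuts using the random balls of C\u{a}linescu, Karloff and Rabani \cite{Calinescu05}. The {\em ball} of radius $R$ about $v$ is $\{u:d_z(v,u)\leq R\}$. Given a sequence of balls, we say that a hyperedge $e$ is {\em broken} if some ball meets $e$ and the first ball to do so does not contain $e$.

\begin{lem}\label{lem:balls}
Let $W$ be a set of at most $n$ vertices, listed in uniformly random order, and let $R$ be chosen independently and uniformly from an interval of length $\rho$ in $\R_{\geq 0}$. Take the balls of radius $R$ about the vertices of $W$, in that order. Then each hyperedge $e$ is broken with probability at most $h_n z_e/\rho$.
\end{lem}
\begin{proof}
Put $\ell_v=\min_{a\in e}d_z(v,a)$ and number the elements of $W$ as $v_1,v_2,\ldots$ so that $\ell_{v_j}$ is non-decreasing. The ball about $v$ meets $e$ exactly when $R\geq\ell_v$, and contains $e$ when $R\geq \ell_v+z_e$. Suppose that the ball about $v_j$ breaks $e$. Then $\ell_{v_j}\leq R<\ell_{v_j}+z_e$, which has probability at most $z_e/\rho$. Also $v_j$ precedes $v_1,\ldots,v_{j-1}$ in the random order, as their balls meet $e$ too. This is an independent event of probability $1/j$. Summing over $j$ gives the bound.
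\end{proof}

\section{Shared and private lengths}

In this section $E$ is any finite set with costs $C_e>0$. No hypergraph structure is used.

\subsection{Tests}

A {\em test} is a non-decreasing function $t:\R_{\geq0}^E\to[0,1]$ for which the set $\{(z,\tau):z\geq 0,\ \tau\leq t(z)\}$ is the projection of a polyhedron. The linear system defining the polyhedron is part of the input. Tests are therefore concave, and can be used inside linear programs. Two examples are the following.
\begin{enumerate}
\item {\em Covering tests.} For non-empty $N\subseteq E$ let $t(z)=\min\{1,\min_{e\in N}z_e\}$. These are the tests that occur in red-blue set cover.
\item {\em Distance tests.} For a vertex $v$ of a hypergraph and a probability vector $\pi$ on $V$ let $t(z)=\sum_u\pi_u\,d_z(v,u)$. This is the maximum of $\pi\cdot p$ subject to \eqref{eq:potential}.
\end{enumerate}

An instance of the {\em selection problem} consists of tests $t_v$, indexed by a set $T$ of size $n$, and a monotone submodular function $g:2^T\to\R_{\geq 0}$ with $g(\emptyset)=0$. We assume that $g$ can be evaluated in polynomial time. A {\em solution} is a pair $(F,M)$ with $\emptyset\neq F\subseteq E$, $M\subseteq T$ and $g(M)>0$, such that
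\[
t_v(\one_F)\geq \tfrac12\quad\mbox{for all }v\in M.
\]
We would like to minimize $C(F)/g(M)$. Our algorithm is allowed fractional lengths and a lower threshold. For a length vector $z$ put
\[
W(z)=\{v\in T:t_v(z)\geq\tfrac14\}.
\]

\begin{thm}\label{thm:select}
There is a deterministic polynomial time algorithm which, given an instance of the selection problem that has a solution, finds a length vector $z$ with $g(W(z))>0$ such that
\[
\frac{C\cdot z}{g(W(z))}\leq 1024\,\lceil n^{1/3}\rceil\,h_n\,\frac{C(F)}{g(M)}
\]
for every solution $(F,M)$.
\end{thm}

The proof occupies the rest of this section. We start by making the value of a solution uniform.

\begin{lem}\label{lem:uniform}
Let $M\subseteq T$ with $g(M)>0$. There are $M'\subseteq M$ and $\beta>0$ such that $\beta|M'|\geq g(M)/h_n$ and $g(A)\geq\beta|A|$ for all $A\subseteq M'$.
\end{lem}
\begin{proof}
Order $M$ arbitrarily, and let $w_v$ be the increase in $g$ when $v$ is added to its predecessors. Then $w(M)=g(M)$, and submodularity gives $g(A)\geq w(A)$ for all $A\subseteq M$. For some $k$ the $k$th largest value of $w$ is at least $g(M)/(kh_n)$, since otherwise $w(M)<g(M)$. Let $\beta$ be that value, and let $M'$ consist of $k$ elements with the largest values.
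\end{proof}

\subsection{The algorithm}

Put $\alpha=\lceil n^{1/3}\rceil$ and define the {\em shortfall} of a test by
\[
s_v(z)=\max\{0,\tfrac12-t_v(z)\}.
\]
This is a convex, non-increasing function with values in $[0,\frac12]$. We have $v\in W(z)$ exactly when $s_v(z)\leq\frac14$.

The algorithm tries every integer $k$ with $1\leq k\leq n$, and every {\em budget} $B$ of the form $2^jC_e$ with $e\in E$ and $0\leq j\leq\lceil\log_2|E|\rceil$. For each choice it produces $|E|+1$ candidates, described below. It returns the candidate $z$ with the smallest ratio $C\cdot z/g(W(z))$ among those with $g(W(z))>0$.

Fix $k$ and $B$, and set $\Lambda=\alpha B/k$. The first step is to solve the linear program
\begin{equation}\label{eq:LP1}
\begin{array}{rl}
\mbox{minimize} & \displaystyle C\cdot z+\frac kn\sum_{v\in T}\bigl(C\cdot y_v+\Lambda\, s_v(x_v)\bigr)\\[2mm]
\mbox{subject to} & x_v\leq z+y_v\quad\mbox{for all }v\in T,\\
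& z,\ x_v,\ y_v\in\R_{\geq0}^E .
\end{array}
\end{equation}
Here $z$ is a {\em shared} length vector, available to all tests, while $y_v$ is {\em private} to the test $v$ and is bought at a discount. Fix an optimal solution. Let $\frac kn\varphi_v\in\R_{\geq0}^E$ be the optimal dual multipliers of the constraints $x_v\leq z+y_v$, and let
\[
\sigma_v=C\cdot y_v+\Lambda\, s_v(x_v)
\]
be the private cost of $v$. For a distance test, $\varphi_v$ can be pictured as the load of a flow leaving $v$. The next lemma says that these flows have low congestion, and that every solution must intercept them.

\begin{lem}\label{lem:dual}
The following hold.
\begin{enumerate}
\item[(i)] $C\cdot z\leq\alpha B/2$.
\item[(ii)] $\varphi_v\leq C$ for all $v$, and $\sum_{v}\varphi_v\leq\frac nk\,C$.
\item[(iii)] If $F\subseteq E$ and $t_v(\one_F)\geq\frac12$ then $\varphi_v(F)\geq\sigma_v$.
\end{enumerate}
\end{lem}
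\begin{proof}
Setting all variables to zero gives a value of at most $k\Lambda/2=\alpha B/2$. This proves (i).

By linear programming duality, the optimal solution minimizes the Lagrangian
\[
\Bigl(C-\frac kn\sum_v\varphi_v\Bigr)\cdot z+\frac kn\sum_v\Bigl((C-\varphi_v)\cdot y_v+\varphi_v\cdot x_v+\Lambda\, s_v(x_v)\Bigr)
\]
over all non-negative $z,x_v,y_v$, and it satisfies $\varphi_v\cdot x_v=\varphi_v\cdot(z+y_v)$. The minimum is finite, so the coefficients of $z$ and $y_v$ are non-negative. This is (ii). Minimality also shows that $C\cdot y_v=\varphi_v\cdot y_v$, and that $x_v$ minimizes $\varphi_v\cdot x+\Lambda s_v(x)$ over $x\geq0$. Hence
\[
\sigma_v=\varphi_v\cdot y_v+\Lambda s_v(x_v)\leq\varphi_v\cdot x_v+\Lambda s_v(x_v)\leq\varphi_v(F)+\Lambda s_v(\one_F).
\]
The last term vanishes when $t_v(\one_F)\geq\frac12$, which gives (iii).
\end{proof}

Call $v$ {\em cheap} if $\sigma_v\leq\Lambda/4$. A cheap test has $C\cdot y_v\leq\Lambda/4$ and $s_v(x_v)\leq\frac14$.

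\medskip
\noindent{\em The first candidate.} Use the greedy algorithm to choose a set $A$ of at most $k$ cheap tests. By the theorem of Nemhauser, Wolsey and Fisher \cite{Nemhauser78}, $g(A)$ is at least half of the largest value of $g$ on any such set. The candidate is
\[
\hat z=z+\sum_{v\in A}y_v .
\]

\noindent{\em The remaining candidates.} For each $e\in E$ define weights $a^e_v=\varphi_v(e)/C_e$. By Lemma~\ref{lem:dual}(ii),
\begin{equation}\label{eq:weights}
0\leq a^e_v\leq1,\qquad a^e(T)\leq n/k.
\end{equation}
Set $\lambda=64B/\alpha$. The candidate $z^e$ is an optimal solution of the linear program
\begin{equation}\label{eq:LP2}
\mbox{minimize}\quad C\cdot x+\lambda\sum_{v\in T}a^e_v\,s_v(x)\qquad\mbox{subject to}\quad x\in\R_{\geq0}^E .
\end{equation}

There are polynomially many choices of $k$, $B$ and $e$, so the algorithm runs in polynomial time.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
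Let $(F,M)$ be a solution, and let $M'$ and $\beta$ be given by Lemma~\ref{lem:uniform}. If $e$ is an element of $F$ of largest cost then $C_e\leq C(F)\leq|E|\,C_e$. The algorithm therefore tries a pair $k,B$ with
\[
k=|M'|,\qquad C(F)\leq B\leq2C(F).
\]
We show that for this pair some candidate has ratio at most $512\alpha B/(\beta k)$. Since $\beta k\geq g(M)/h_n$, the theorem follows.

\medskip
\noindent{\em Case 1: at least $k/2$ tests in $M'$ are cheap.} These tests form a set of size at most $k$ and value at least $\beta k/2$, so $g(A)\geq\beta k/4$. For $v\in A$ we have $\hat z\geq x_v$, and so $A\subseteq W(\hat z)$. By Lemma~\ref{lem:dual}(i),
\[
C\cdot\hat z\leq\frac{\alpha B}{2}+\frac{k\Lambda}{4}=\frac{3\alpha B}{4}.
\]
The ratio of $\hat z$ is thus at most $3\alpha B/(\beta k)$.

\medskip
\noindent{\em Case 2: more than $k/2$ tests in $M'$ are not cheap.} Lemma~\ref{lem:dual}(iii) gives
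\[
\sum_{e\in F}C_e\,a^e(M')=\sum_{v\in M'}\varphi_v(F)>\frac k2\cdot\frac\Lambda4=\frac{\alpha B}{8}\geq\frac\alpha8\,C(F).
\]
Hence there is $e\in F$ with $a^e(M')>\alpha/8$. We claim that $z^e$ is a good candidate.

Comparing $z^e$ with the zero vector in \eqref{eq:LP2}, and using \eqref{eq:weights}, we find
\begin{equation}\label{eq:cost}
C\cdot z^e\leq\frac{\lambda n}{2k}=\frac{32Bn}{\alpha k}.
\end{equation}
Next compare $z^e$ with $z^e+\one_F$. Adding $\one_F$ costs at most $B$, removes the shortfall of every test in $M'$, and increases no other shortfall. As $z^e$ is optimal,
\[
\lambda\sum_{v\in M'}a^e_v\,s_v(z^e)\leq B.
\]
Tests outside $W(z^e)$ have shortfall greater than $\frac14$, so $a^e(M'\setminus W(z^e))\leq4B/\lambda=\alpha/16$. The weights are at most $1$, and therefore
\[
|M'\cap W(z^e)|\geq a^e(M'\cap W(z^e))>\frac\alpha8-\frac\alpha{16}=\frac\alpha{16}.
\]
It follows that $g(W(z^e))\geq\alpha\beta/16$. Together with \eqref{eq:cost} and $n\leq\alpha^3$ this gives
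\[
\frac{C\cdot z^e}{g(W(z^e))}\leq\frac{512Bn}{\alpha^2\beta k}\leq\frac{512\alpha B}{\beta k}.\qedhere
\]
\end{proof}

\section{Decomposition of demands}

We now return to hypergraphs, and let $T$ be the set of terminals. We want one test for each terminal $v$, expressing that $v$ has been cut off from the demand sets containing it. The obvious choice is to ask that $v$ be far from a typical terminal. This can fail, because an entire demand set may be cut off along with $v$. Expansion of the demands repairs the defect: if many demand sets are cut off whole, then a comparable number must be split.

\subsection{Expanding clusters}

Choose an arbitrary {\em anchor} in each demand set. For $A\subseteq V$ let $\mu(A)$ be the total demand of the sets whose anchors lie in $A$. In particular $\mu(T)$ is the total demand. For $K\subseteq T$ let $\Dem_K(U)$ be the total demand of the sets which are contained in $K$ and split by $U$. We say that $K$ is {\em $\eta$-expanding} if
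\[
\Dem_K(U)\geq\eta\,\min\{\mu(K\cap U),\mu(K\setminus U)\}\quad\mbox{for all }U\subseteq V.
\]
Given a partition of $T$ into {\em clusters}, a demand set is {\em internal} if it lies in a single cluster.

The next lemma is the usual recursive decomposition into expanders, as in \cite{Kannan04}. It uses the case $r_D=2$ of \eqref{eq:JS}: when all demand sets are pairs, the minimum hypergraph cut on at most $n$ vertices has a randomized polynomial time approximation with ratio $\rho=\mathcal{O}(\log n)$ \cite[Theorem 1.1]{Jozefiak23}. By repetition we can make its probability of failure exponentially small.

\begin{lem}\label{lem:decompose}
Suppose that the total demand is at most $\Gamma$ times the smallest demand, where $\Gamma\geq2$. In randomized polynomial time we can partition $T$ into $\eta$-expanding clusters, where $\eta\leq 1$ and $1/\eta=\mathcal{O}(\log n\log\Gamma)$, so that the internal sets carry at least half of the total demand.
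\end{lem}
\begin{proof}
Put $\eta_0=1/(2\log_2\Gamma)$ and $\eta=\eta_0/(2\rho)$, and start with the single cluster $T$. A cluster with at most one vertex of positive measure is trivially expanding. For any other cluster $K$, consider the instance on the vertex set $K$ whose hyperedges are the demand sets contained in $K$, with capacities $D_S$, and whose demands are $\mu(\{u\})\mu(\{v\})$ on pairs. A cut $U\subseteq K$ has ratio
\[
\frac{\Dem_K(U)}{\mu(U)\,\mu(K\setminus U)}
\]
in this instance. The larger factor in the denominator lies between $\mu(K)/2$ and $\mu(K)$. We can therefore find a cut $U$ minimizing
\[
\frac{\Dem_K(U)}{\min\{\mu(U),\mu(K\setminus U)\}}
\]
to within a factor $2\rho$. If this quotient exceeds $\eta_0$ then $K$ is $\eta$-expanding, and we keep it. Otherwise we replace $K$ by $U$ and $K\setminus U$, and continue with these.

There are fewer than $n$ replacements. At each one, the demand which ceases to be internal is at most $\eta_0$ times the measure of the lighter side. A vertex of positive measure has measure at least $\mu(T)/\Gamma$, so it is on the lighter side at most $\log_2\Gamma$ times. The total demand lost is at most $\eta_0\,\mu(T)\log_2\Gamma=\mu(T)/2$.
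\end{proof}

\subsection{One test for each terminal}

Fix a partition of $T$ into $\eta$-expanding clusters, with $\eta\leq1$. For a terminal $v$ in a cluster $K$ with $\mu(K)>0$, define the distance test
\[
t_v(z)=\frac1{\mu(K)}\sum_{u\in K}\mu(\{u\})\,d_z(v,u).
\]
A cluster of measure zero contains no demand set, and for its terminals we put $t_v=0$. For $W\subseteq T$ let $g(W)$ be the total demand of the internal sets which meet $W$. This is a monotone submodular function, so we have an instance of the selection problem. The following two propositions relate it to the cut problem.

\begin{prop}\label{prop:complete}
For every cut $U$ there is $M\subseteq T$ such that $t_v(\one_{\partial U})\geq\frac12$ for all $v\in M$, and $g(M)\geq\sum_K\Dem_K(U)$.
\end{prop}
\begin{proof}
For each cluster $K$ of positive measure, let $M_K$ be whichever of $K\cap U$ and $K\setminus U$ has the smaller measure, breaking ties arbitrarily. Let $M$ be the union of these sets. With $z=\one_{\partial U}$, a vertex of $M_K$ is at distance $1$ from every vertex of $K\setminus M_K$, and so its test has value at least $\frac12$. An internal set which is split by $U$ meets both sides of its cluster, and hence meets $M$.
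\end{proof}

\begin{prop}\label{prop:sound}
Given a length vector $z$, we can find in expected polynomial time a cut $U$ with
\[
\Cp(U)\leq32h_n\,C\cdot z\qquad\mbox{and}\qquad\Dem(U)\geq\frac\eta{16}\,g(W(z)).
\]
\end{prop}
\begin{proof}
Write $W=W(z)$, and choose balls about the vertices of $W$ as in Lemma~\ref{lem:balls}, with $R$ uniform in $[0,\frac1{16}]$. Form a partition $\cP$ of $V$ by assigning each vertex to the first ball containing it, and placing all remaining vertices in one further block. A hyperedge which meets two blocks is broken. The expected capacity of such hyperedges is at most $16h_n\,C\cdot z$, so after an expected number of at most two trials it is at most $32h_n\,C\cdot z$. Every union of blocks then satisfies the required bound on capacity.

Fix a cluster $K$ of positive measure. Let $\Dem_K(\cP)$ be the total demand of the sets which are contained in $K$ and meet two or more blocks. Call a block $Q$ {\em light} if $\mu(Q\cap K)\leq\frac67\mu(K)$, and let $L$ be the union of the light blocks.

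We first show that $W\cap K\subseteq L$. Let $v\in W\cap K$, let $Q$ be its block, and put $q=\mu(Q\cap K)/\mu(K)$. Since $v$ lies in its own ball, $Q$ is contained in one of the balls, and so has diameter at most $\frac18$. Hence
\[
\tfrac14\leq t_v(z)\leq\tfrac18\,q+(1-q),
\]
which gives $q\leq\frac67$.

Next we show that some union $X$ of blocks satisfies
\begin{equation}\label{eq:balanced}
\min\{\mu(K\cap X),\mu(K\setminus X)\}\geq\tfrac17\,\mu(K\cap L).
\end{equation}
If $\mu(K\cap L)\leq\frac67\mu(K)$, take $X=L$. Otherwise, if some light block has at least one seventh of the measure of $K$, let $X$ be that block. In the remaining case, add light blocks one at a time until their union has at least one seventh of the measure of $K$. It then has at most two sevenths. Thus \eqref{eq:balanced} holds in every case. As $K$ is $\eta$-expanding,
\[
\Dem_K(\cP)\geq\Dem_K(X)\geq\frac\eta7\,\mu(K\cap L).
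\]

Now consider a demand set which is contained in $K$ and meets $W$. Either it meets two blocks, or it lies inside a light block, in which case its anchor is in $K\cap L$. The total demand of all these sets is therefore at most
\[
\Dem_K(\cP)+\mu(K\cap L)\leq\frac8\eta\,\Dem_K(\cP).
\]
Summing over the clusters, the sets which meet two blocks of $\cP$ have total demand at least $\eta\,g(W)/8$.

Finally, put each block into $U$ independently with probability $\frac12$. A set meeting two blocks is split with probability at least $\frac12$, so the expectation of $\Dem(U)$ is at least $\eta\,g(W)/16$. The method of conditional expectations finds a union of blocks with at least this demand.
\end{proof}

\section{The approximation of hypergraph cuts}

With the selection theorem and the decomposition in hand, we can prove the results stated in the introduction.

\subsection{The upper bound}

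To make the ratio independent of the number of demand sets we use the sparsification theorem of Chen, Khanna and Nagda \cite{Chen20}. Given a weighted hypergraph on $n$ vertices, it produces in randomized polynomial time a reweighted sub-hypergraph with $\mathcal{O}(n\log n)$ hyperedges in which, with high probability, every cut has its original weight to within a factor $1\pm\frac12$.

\begin{proof}[Proof of Theorem~\ref{major1}]
If some demand set meets two components of $H$ then one of those components is a cut of ratio zero, and we return it. We may therefore assume that an optimal cut $U^*$ has $\partial U^*\neq\emptyset$.

We first simplify the demands. Apply the sparsification theorem to the demand sets, regarded as a hypergraph on $T$. This changes every ratio by at most a constant factor, and leaves $m=\mathcal{O}(n\log n)$ demand sets. Let $D_0$ be the largest demand of a remaining set split by $U^*$. We try all of the at most $m$ possibilities for $D_0$. Discard the sets of demand greater than $D_0$, none of which is split by $U^*$. Discard also those of demand less than $D_0/(2m)$, which have total demand at most $D_0/2$. These deletions reduce $\Dem(U^*)$ by at most half, and increase the demand of no cut. The total demand is now at most $\Gamma=2m^2$ times the smallest, and the same is true of every non-empty subfamily.

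We now proceed in rounds. In each round we apply Lemma~\ref{lem:decompose} to the current family of demand sets, obtaining $\eta$-expanding clusters with $1/\eta=\mathcal{O}(\log^2n)$. We form the selection instance of Section 4.2 and run the algorithm of Theorem~\ref{thm:select}. If it finds a length vector, we convert that vector into a cut by Proposition~\ref{prop:sound}. The sets which are not internal are passed to the next round. At the end we return the best cut found, over all rounds and all choices of $D_0$.

The total demand at least halves in each round, so there are at most $1+\log_2\Gamma=\mathcal{O}(\log n)$ rounds. Each demand set is internal in exactly one of them. For the correct choice of $D_0$ there is consequently a round in which
\[
\sum_K\Dem_K(U^*)=\Omega\bigl(\Dem(U^*)/\log n\bigr),
\]
where the right-hand side refers to the original demands. By Proposition~\ref{prop:complete}, the selection instance of that round has a solution $(\partial U^*,M)$ with $g(M)$ at least this large. Theorem~\ref{thm:select} then gives a vector $z$ with
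\[
\frac{C\cdot z}{g(W(z))}\leq\mathcal{O}(n^{1/3}\log^2n)\,\frac{\Cp(U^*)}{\Dem(U^*)}.
\]
Proposition~\ref{prop:sound} loses a further factor $512h_n/\eta=\mathcal{O}(\log^3n)$, which gives the stated ratio.

The randomized subroutines are called polynomially many times. Repeating each of them sufficiently often, and stopping the trials in Proposition~\ref{prop:sound} after polynomially many steps, we obtain polynomial running time and success probability at least $1/2$.
\end{proof}

\subsection{Multicuts and lower bounds}

The covering version of the cut problem is {\em Steiner multicut}: find $F\subseteq E$ of minimum capacity such that no demand set lies within one component of $H-F$. On graphs it has a polylogarithmic approximation \cite{Klein97}. The standard greedy argument reduces it to the ratio problem.

\begin{prop}\label{prop:multicut}
Suppose that the minimum hypergraph cut can be approximated within a factor $\rho$ on instances with at most $n$ terminals. Then Steiner multicut with $n$ terminals and $m$ demand sets can be approximated within $2\rho h_m$.
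\end{prop}
\begin{proof}
Let $F^*$ be an optimal multicut. We choose cuts one at a time. Suppose that $j$ demand sets have not yet been split, and give each of these demand $1$. A uniformly random union of components of $H-F^*$ has capacity at most $C(F^*)$, and splits at least $j/2$ of them in expectation. The minimum ratio is therefore at most $2C(F^*)/j$. The approximation algorithm returns a cut $U$ which splits $i\geq1$ of the sets and has
\[
\Cp(U)\leq2\rho\,C(F^*)\,\frac ij\leq2\rho\,C(F^*)\Bigl(\frac1j+\cdots+\frac1{j-i+1}\Bigr).
\]
Add $\partial U$ to $F$ and continue until every set is split. The total capacity is at most $2\rho h_m\,C(F^*)$.
\end{proof}

Theorem~\ref{major1} thus gives the ratio $\mathcal{O}(n^{1/3}\log^5n\log 2m)$ for Steiner multicut in hypergraphs. Read in the other direction, Proposition~\ref{prop:multicut} gives lower bounds.

In red-blue set cover \cite{Carr00} we are given $N$ sets of red and blue elements. We must choose sets covering every blue element while covering as few red elements as possible. We use two results about this problem.
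\begin{enumerate}
\item[(H1)] For every $\varepsilon>0$ it is NP-hard to approximate within $2^{\log^{1-\varepsilon}s}$, where $s$ is the size of the instance. This is the theorem of Dinur and Safra \cite{Dinur04} on minimum satisfying assignments of depth-three monotone formulas; see \cite{Carr00}.
\item[(H2)] Assuming the hypergraph Dense versus Random conjecture, for every $\varepsilon>0$ it cannot be approximated in polynomial time within $N^{1/4-\varepsilon}$ on instances of size polynomial in $N$ \cite{Chlamtac17,Chlamtac23}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{major2}]
Given an instance of red-blue set cover, take one vertex for each set and a further vertex $o$. For each element, form the set consisting of $o$ and the vertices of the sets containing that element. For a red element this is a hyperedge of capacity $1$, and for a blue element it is a demand set.

Every hyperedge contains $o$. A vertex is therefore separated from $o$ in $H-F$ exactly when $F$ includes all the red elements of its set. It follows that $F$ is a Steiner multicut exactly when each blue element belongs to a set whose red elements all lie in $F$. So red-blue set cover is a Steiner multicut problem with at most $N+1$ terminals. By Proposition~\ref{prop:multicut}, a ratio $\rho(n)$ for the minimum hypergraph cut gives the ratio $\mathcal{O}(\rho(N+1)\log s)$ for red-blue set cover. The two assertions follow from (H1) and (H2), applied with $\varepsilon/2$.
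\end{proof}

\subsection{Small sets}

In this subsection every vertex is a terminal, so that $n=|V|$, and we allow hyperedges to be directed. A {\em hyperarc} $e$ has a set $e^-$ of tails and a set $e^+$ of heads. It {\em leaves} $U$ if $e^-$ meets $U$ and $e^+\not\subseteq U$. Let $\Cp^+(U)$ be the total capacity of the hyperarcs leaving $U$. An ordinary hyperedge is the case $e^-=e^+$. Vertex expansion in a graph is obtained by taking, for each vertex $u$, a hyperarc of capacity $1$ from the neighbours of $u$ to $\{u\}$. Then $\Cp^+(U)$ is the number of vertices outside $U$ with a neighbour in $U$.

\begin{thm}\label{thm:small}
Given a directed hypergraph, an integer $k\geq1$ and $0<\varepsilon\leq1$, we can find in expected polynomial time a non-empty set $U$ with $|U|\leq(1+\varepsilon)k$ and
\[
\frac{\Cp^+(U)}{|U|}\leq\mathcal{O}(\varepsilon^{-1}n^{1/3}\log^2n)\min_{1\leq|U^*|\leq k}\frac{\Cp^+(U^*)}{|U^*|}.
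\]
\end{thm}
\begin{proof}
If $(1+\varepsilon)k\geq n$, return $V$. If the set of vertices reachable from some vertex has size at most $k$, return that set. Otherwise at least one hyperarc leaves an optimal set $U^*$.

Define $d_z(v,\cdot)$ by \eqref{eq:potential}, with $a$ ranging over $e^-$ and $b$ over $e^+$. Say that $e$ is broken if some ball meets $e^-$ and the first ball to do so does not contain $e^+$. Lemma~\ref{lem:balls} remains true, with the same proof and $\ell_v=\min_{a\in e^-}d_z(v,a)$.

Put $r=\lfloor(1+\varepsilon)k\rfloor+1\leq n$. Let $\bar d_z(v)$ be the mean of the $r$ smallest entries of $d_z(v,\cdot)$, and set
\[
t_v(z)=\min\{1,\bar d_z(v)/\varepsilon\},\qquad g(W)=\min\{|W|,k\}.
\]
The sum of the $r$ smallest entries of a vector $p$ is non-decreasing in $p$ and equals
\[
\max_\tau\Bigl(r\tau-\sum_u\max\{0,\tau-p_u\}\Bigr),
\]
so each $t_v$ is a test. Let $F$ be the set of hyperarcs leaving $U^*$. If $z=\one_F$ and $v\in U^*$ then all vertices outside $U^*$ are at distance $1$ from $v$. Hence $\bar d_z(v)\geq(r-k)/r\geq\varepsilon/2$, and $(F,U^*)$ is a solution of the selection problem. Theorem~\ref{thm:select} gives a vector $z$ for which $\gamma=g(W(z))$ satisfies
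\[
\frac{C\cdot z}{\gamma}\leq\mathcal{O}(n^{1/3}\log n)\,\frac{\Cp^+(U^*)}{|U^*|}.
\]
If $v\in W(z)$ then $\bar d_z(v)\geq\varepsilon/4$. The ball of radius $\varepsilon/8$ about $v$ therefore has fewer than $r$ vertices, that is, at most $(1+\varepsilon)k$.

Suppose first that for some $v\in W(z)$ the ball of radius $\varepsilon/16$ about $v$ has at least $\gamma/2$ vertices. Let $U$ be the ball about $v$ with radius uniform in $[\varepsilon/16,\varepsilon/8]$. Otherwise, take balls about all vertices of $W(z)$ in random order, with a common radius uniform in $[0,\varepsilon/16]$. Together they contain $W(z)$, and each has fewer than $\gamma/2$ vertices. Let $U$ be the union of the shortest initial segment of balls with at least $\gamma/2$ vertices in all. Then $|U|\leq\gamma\leq k$.

In both cases $\gamma/2\leq|U|\leq(1+\varepsilon)k$, and every hyperarc leaving $U$ is broken. By Lemma~\ref{lem:balls} the expectation of $\Cp^+(U)$ is at most $16h_n\,C\cdot z/\varepsilon$. Repeating until $\Cp^+(U)$ is at most twice this bound gives the required set.
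\end{proof}

\end{document}
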